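\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Exact asymptotics of the Euler characteristic\\ of Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Euler characteristic of Kronecker moduli spaces up to a factor tending to one, uniformly for all coprime dimension vectors as the dimension of the moduli space grows. The polynomial correction to the exponential growth always has exponent $-5/2$, and the leading constant is read off from the cusp of a rational curve. The growth rate in Douglas' conjecture is locally Lipschitz and is differentiable exactly at the irrational slopes.
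\end{abstract}

\section{Introduction}
The moduli spaces $M^m_{d,e}$ of stable representations of the Kronecker quiver with $m\geq3$ arrows are the simplest quiver moduli of wild type. For coprime $(d,e)$ they have positive dimension precisely if $e/d$ lies in the interval
\[J=\{r\in\mathbb R\mid mr-r^2-1>0\}.\]
Their Euler characteristics can be computed one at a time, but formulas are known only for a few families.

Weist \cite{W} computed $\chi(M^m_{d,d+1})$ by localization and proved exponential lower bounds. Following Douglas, he conjectured that
\[\ln\chi(M^m_{d,e})=d\,f(e/d)+o(d)\]
for a continuous function $f$. Okada \cite{O1} recently proved this by counting coloured gradings of lattice paths. In \cite{O2} he showed that $\exp f(r)$ is algebraic for rational $r$. This rules out the closed formula for $f$ proposed in \cite{W}, as had been observed numerically by C\'ordova and Shao \cite{CS}.

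Less is known about the term $o(d)$. C\'ordova and Shao conjectured that along every rational line it equals a constant times $\ln d$, up to $o(\ln d)$. A saddle point calculation gave them the constant $-5/2$ for the vectors $(d,kd+1)$. For Donaldson--Thomas invariants, finer asymptotics appear in \cite{GLMMN} for slope one and, assuming an algebraic equation, in \cite{M} for slope $3/2$ and $m=3$.

Our main result, Theorem \ref{main}, is an asymptotic formula for all slopes at once. There is a continuous positive function $\kappa$ on $J$ such that
\[\chi(M^m_{d,e})=\sqrt{\frac{m}{\pi\kappa(e/d)}}\;\frac{\exp\big(d\,f(e/d)\big)}{d^{5/2}}\left(1+O\Big(\frac{\ln N}{N^{1/4}}\Big)\right),\qquad N=\dim M^m_{d,e},\]
for all coprime $(d,e)$ with $e/d\in J$. The implied constant depends only on $m$. We deduce the conjecture of C\'ordova and Shao, together with the next term of the expansion. We also show that $f$ is locally Lipschitz, differentiable at every irrational point and has a corner at every rational point. It is neither convex nor concave on any interval. The proofs do not use \cite{O1,O2}.

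In the second section we recall the wall-crossing formula and use it to attach a one-parameter family of rational curves to each rational slope. In the third section we show that the curve acquires an ordinary cusp when the parameter reaches its radius of convergence. This defines $f$ and $\kappa$.

In the fourth section we locate the double points of the curves and conclude that no other cusps occur. In the fifth section we extract coefficients by a residue calculation. All estimates have to be uniform in the slope, because $\chi(M^m_{d,e})$ is the \emph{first} coefficient of the series of slope $e/d$. The last section contains the results stated above and the example of slope one.

\section{Generalities}
This section collects the known results that we use and introduces the series on which the proofs are based.

\subsection{Kronecker moduli spaces and wall-crossing}
We use the stability of \cite{W}, with $d$ the dimension at the source. Let $(d,e)$ be coprime with $e/d\in J$. Then $M^m_{d,e}$ is smooth and projective of dimension $1+mde-d^2-e^2$. Its Euler characteristic is positive and invariant under
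\begin{equation}\label{weyl}(d,e)\mapsto(e,d),\qquad(d,e)\mapsto(d,md-e),\end{equation}
see \cite[Sections 3.3 and 4.1]{W}.

We work in $\mathbb Q[[z_1,z_2]][z_1^{-1},z_2^{-1}]$ and write $z^p=z_1^{p_1}z_2^{p_2}$. The symbol $\preceq$ denotes coefficientwise inequality.

\begin{thm}[\cite{R,GHKK}]\label{wall}
There are unique series $B_{a,b}\in1+t\mathbb Q[[t]]$, indexed by coprime $a,b\geq0$, such that $B_{1,0}=B_{0,1}=1+t$ and the automorphisms
\[T_{a,b}(z^p)=z^p\,B_{a,b}(z_1^{ma}z_2^{mb})^{\,bp_1-ap_2}\]
satisfy $T_{0,1}T_{1,0}=\prod T_{a,b}$, where $b/a$ increases from left to right. We have $B_{a,b}\succeq0$ and $B_{a,b}=1+\chi(M^m_{a,b})t+O(t^2)$.
\end{thm}

The factorization is \cite[Theorem 2.1 and Section 6.1]{R}, in the variables $z_1^m,z_2^m$. There $B_{a,b}^a$ is identified with the generating series of the Euler characteristics of moduli spaces framed at the source. The first of these spaces is a $\mathbb P^{a-1}$-bundle over $M^m_{a,b}$. Positivity is the rank two case of \cite[Theorem 1.13]{GHKK}.

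Define $\Omega$ by
\[\ln B_{a,b}(t)=\sum_{k\geq1}k\,\Omega(ka,kb)\,t^k.\]
Up to sign these are the rational Donaldson--Thomas invariants. For coprime $(d,e)$ we have $\Omega(d,e)=\chi(M^m_{d,e})$.

\subsection{Cluster variables at a given slope}
A \emph{cut} of slope $r\in J$ is a symbol $\cc=r^+$ or $r^-$, placed immediately above or below $r$. For irrational $r$ the two are identified. Put
\[\theta(p)=rp_1-p_2,\qquad\Phi_\cc=\prod_{b/a>\cc}T_{a,b},\qquad\Psi_\cc=\Big(\prod_{b/a<\cc}T_{a,b}\Big)^{-1}.\]
Since $\Phi_\cc=\Psi_\cc T_{0,1}T_{1,0}$, we can define four series by
\begin{equation}\label{def}
\begin{aligned}
X&=\Phi_\cc(z_1)=\Psi_\cc(z_1+z_1z_2^m),&\tY&=\Phi_\cc(z_2^{-1})=\Psi_\cc\big(z_2^{-1}(1+z_1^m(1+z_2^m)^m)\big),\\
Y&=\Psi_\cc(z_2)=\Phi_\cc(z_2+z_2z_1^m),&\tX&=\Psi_\cc(z_1^{-1})=\Phi_\cc\big(z_1^{-1}(1+z_2^m(1+z_1^m)^m)\big).
\end{aligned}
\end{equation}
The letter $Z$ will stand for any of them. They are expansions of four consecutive cluster variables, that is,
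\begin{equation}\label{exch}X\tX=1+Y^m,\qquad Y\tY=1+X^m.\end{equation}
The series $X$ contains the terms $z_1$ and $z_1z_2^m$, and $Y$ contains $z_2$ and $z_2z_1^m$. By uniqueness, $B_{a,b}=B_{b,a}$. Thus exchanging $z_1$ and $z_2$ exchanges $r^\pm$ with $(1/r)^\mp$, $X$ with $Y$, and $\tX$ with $\tY$. This is what we mean by symmetry below.

The next lemma is a simple case of the positivity of broken lines in \cite{GHKK}.

\begin{lem}\label{pos}
If $p_1\geq0$ and $\cc'\geq\cc$, then $0\preceq[\Phi_{\cc'}z^p]_{\theta\geq0}\preceq[\Phi_\cc z^p]_{\theta\geq0}$. If $p_2\geq0$ and $\cc'\leq\cc$, then $0\preceq[\Psi_{\cc'}z^p]_{\theta\leq0}\preceq[\Psi_\cc z^p]_{\theta\leq0}$.

Moreover, each $Z$ has non-negative coefficients, and $\theta$ is bounded on its support in terms of $m$. On the support of $X$ we have $r-m\leq\theta\leq r$, and on that of $Y$ we have $-1\leq\theta\leq mr-1$.
\end{lem}
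\begin{proof}
For $b/a\geq r$ the automorphism $T_{a,b}$ does not increase $\theta$ and does not decrease $p_1$. Hence terms with $\theta\geq0$ arise only from terms with $\theta\geq0$. On such terms the exponent $bp_1-ap_2$ is non-negative. This gives the first claim, and the second follows by symmetry. For the rest, apply these remarks to both expressions in \eqref{def}. The monomials with $p_1<0$ to which $\Phi_\cc$ is applied have $\theta<0$, so they do not contribute to the part with $\theta\geq0$. The same holds symmetrically for $\Psi_\cc$.
\end{proof}

Together with \eqref{exch} this gives
\begin{equation}\label{dom}z_2^{-1}Y,\ z_2\tY\preceq1+X^m,\qquad z_1^{-1}X,\ z_1\tX\preceq1+Y^m.\end{equation}
So the four series converge at the same points of $(\mathbb C^*)^2$. We use the coordinates
\[z_1=\ee^{u+rv},\qquad z_2=\ee^{-v},\qquad z^p=\ee^{p_1u+\theta(p)v},\]
and denote partial derivatives by subscripts. As $\theta$ is bounded, convergence depends only on $\re u$. Let $u_*$ be the abscissa of convergence.

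From now on $r$ lies in a compact interval $I\subset J$ which is stable under $r\mapsto1/r$, and $r=b/a$ is a reduced fraction unless stated otherwise. The constants in $O$, $\ll$, $\asymp$ may depend on $m$ and $I$, but not on the cut. For bounded $\re v$ and bounded real $v'$, Lemma \ref{pos} gives
\begin{equation}\label{comp}|\partial_u^k\partial_v^jX(u,v)|\ll_j\partial_u^kX(\re u,v'),\end{equation}
uniformly in $k$, and likewise for $Y$.

\begin{lem}\label{conv}
The number $u_*$ is bounded below, uniformly in the cut.
\end{lem}
\begin{proof}
Put $G=X/z_1$ and $F=Y/z_2$. The non-constant monomials of $F$ have slope below $\cc$, and those of $z_2\tY$ have slope above $\cc$. By \eqref{exch}, $\ln F$ is therefore a subseries of $\ln(1+z_1^mG^m)$. Likewise $\ln G$ is a subseries of $\ln(1+z_2^mF^m)$. By induction on the degree, both are majorized by the solution of $A=-\ln(1-(z_1^m+z_2^m)\ee^{mA})$ with $A(0)=0$. This solution converges near the origin.
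\end{proof}

For fixed $u$, each $Z$ is a Laurent polynomial in $\zeta=\ee^{v/a}$. Write $B=B_{a,b}(\ee^{mau})$. Passing from $r^+$ to $r^-$ is the substitution $\zeta\mapsto B\zeta$. For $\cc=r^+$ the extreme terms are
\begin{equation}\label{ends}
\begin{aligned}
\zeta\to\infty&:&X&\sim z_1,&Y&\sim z_2z_1^m,&\tY&\sim z_2^{-1},\\
\zeta\to0&:&X&\sim z_1z_2^mB^{ma-b},&Y&\sim z_2B^a,&\tX&\sim z_1^{-1}B^b.
\end{aligned}
\end{equation}
For either cut a positive power of $B$ occurs as a coefficient of $X$. So $B$ converges wherever $X$ does, and $u_*$ is the same for $r^+$ and $r^-$.

The equations \eqref{exch} define a smooth surface $S\subset\mathbb C^4$. The pair $(X,\tX)$ gives local coordinates where $Y\neq0$, and $(Y,\tY)$ does so where $X\neq0$. These two sets cover $S$, so the form
\[\omega=\frac{dX\wedge dY}{XY}=\frac{dX\wedge d\tX}{mY^m}=\frac{d\tY\wedge dY}{mX^m}\]
is holomorphic and has no zeros. Every $T_{a,b}$ preserves $d\ln z_1\wedge d\ln z_2$. Hence the map $\psi=(X,Y,\tX,\tY)$ satisfies $\psi^*\omega=dv\wedge du$. With $[X,Z]=X_uZ_v-X_vZ_u$ we get
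\begin{equation}\label{jac}[X,Y]=-XY,\qquad[X,\tY]=X\tY,\qquad[X,\tX]=-mY^m.\end{equation}
In particular, for $\re u<u_*$ the map $\zeta\mapsto\psi(u,\zeta)$ is an immersion of $\mathbb C^*$ into $S$.

\section{The cusp}
In this section we follow the real points of these curves as $u$ increases to $u_*$. For real $u$, the functions $\ln X$ and $\ln Y$ are strictly convex in $v\in\mathbb R$ and tend to infinity at both ends. Let $v_X(u)$ and $v_Y(u)$ be their minimum points.

\subsection{An inequality for the outer roots}
Fix a real $u_0<u_*$ and put $\xi_0=X(u_0,v_X(u_0))$. For $\xi>\xi_0$ let $\beta(\xi,u_0)=\tY(u_0,v)$, where $v>v_X(u_0)$ is defined by $X(u_0,v)=\xi$.

\begin{lem}\label{outer}
\begin{enumerate}
\item The function $\ln\beta$ is concave in $\ln\xi$, and $\beta^r\leq\xi\ee^{-u_0}$.
\item Let $\re u=u_0$ and $B\neq0$. If $\re v>v_X(u_0)$ and $|X(u,v)|>\xi_0$, then $|\tY(u,v)|\geq\beta(|X(u,v)|,u_0)$.
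\end{enumerate}
\end{lem}
\begin{proof}
Let $\re u=u_0$ and $|\xi|>\xi_0$. On the circle $\re v=v_X(u_0)$ we have $|X|\leq\xi_0$. By the argument principle, $X=\xi$ has exactly $b$ roots $\zeta_1,\dots,\zeta_b$ outside this circle. They are the $b$ roots of largest modulus, so rescaling $\zeta$ does not affect the lemma. We may thus assume $\cc=r^+$.

For integers $l,j\geq0$, let $\Pi_{l,j}(\xi,u)$ be the sum of the residues of $\zeta^{-l-1}\tY^{-j}(X-\xi)^{-1}d\zeta$ at these roots. By \eqref{exch}, it is holomorphic in $\xi$ as long as $\xi^m\neq-1$. For large $\xi$, integration over a fixed large circle gives
\[\Pi_{l,j}(\xi,u)=\sum_{i\geq0}\xi^{-i-1}\,[\zeta^l]\,X^i\tY^{-j},\]
with expansions taken at $\zeta=\infty$. Since $X^i\tY^{-j}=\Phi_\cc(z_1^iz_2^j)$, Lemma \ref{pos} shows that each coefficient is a series in $\ee^u$ with non-negative coefficients. By Pringsheim's theorem, applied at $u=u_0$, the sum converges for all $|\xi|>\xi_0$. Therefore $|\Pi_{l,j}(\xi,u)|\leq\Pi_{l,j}(|\xi|,u_0)$, and $\ln\sum_{l<b}\Pi_{l,j}(\xi,u_0)$ is convex in $\ln\xi$.

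Put $R(\xi,u)=\min_k|\tY(\zeta_k)|$. For all but finitely many $\xi$ the roots are simple, $R>0$, and
\[\Pi_{l,j}=\sum_kc_k\zeta_k^{-l}\tY(\zeta_k)^{-j}\]
with non-zero $c_k$. The Vandermonde matrix is invertible, so $R^j\sum_{l<b}|\Pi_{l,j}|$ stays between two positive constants as $j\to\infty$. It follows that $R(\xi,u)\geq R(|\xi|,u_0)$ and that $\ln R(\xi,u_0)$ is concave in $\ln\xi$. Both statements extend to all $\xi$ by continuity.

We claim that $R(\xi,u_0)=\beta(\xi,u_0)$, and it suffices to treat generic $\xi>\xi_0$. As $j\to\infty$, the Ces\`aro means of $R^j\Pi_{l,j}$ tend to
\[q_l=\sum_{k:\ \tY(\zeta_k)=R}c_k\zeta_k^{-l}.\]
These numbers are non-negative and not all zero. By Pringsheim's theorem the rational function $\sum q_lw^l$ has a positive pole. So $\tY(\zeta_k)=R$ for a positive root $\zeta_k$. There is only one positive outer root, and the claim follows.

Finally, $r\ln\beta-\ln\xi+u_0$ is concave in $\ln\xi$ and tends to zero at infinity by \eqref{ends}. Hence it is non-positive.
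\end{proof}

\subsection{Existence of the cusp}
\begin{pro}\label{cusp}
\begin{enumerate}
\item We have $u_*<0$. The four series converge for $\re u=u_*$. They are uniformly bounded if $\re u\leq u_*$ and $\re u$, $\re v$ are bounded.
\item We have $B\neq0$ for $\re u\leq u_*$.
\item We have $v_X<v_Y$ for $u<u_*$. At $u=u_*$ both are equal to a number $v_*=O(1)$.
\item Put $x=\ln X(u_*,\cdot)$ and $y=\ln Y(u_*,\cdot)$. Then
\[\kappa:=(x''y'''-x'''y'')(v_*)\asymp1.\]
\end{enumerate}
\end{pro}
\begin{proof}
(1) Let $u<u_*$ be real. At $v_X$, equation \eqref{jac} reads $X_uY_v=-XY$. So $Y_v<0$ there, which means $v_X<v_Y$. Take $v$ between these points and put $Q=XY^r\ee^{-u}$. Lemma \ref{outer}(1), its symmetric version and \eqref{exch} give
\[(1+X^m)^r\leq Q,\qquad1+Y^m\leq Q.\]
Hence $Q\ee^u=XY^r\leq Q^{1-\nu}$, where $\nu=(mr-r^2-1)/(mr)>0$. Thus $1<Q\leq\ee^{-u/\nu}$, and $u_*\leq0$. For bounded $u$ it follows that $X,Y\ll1$ at this point. Since $\ee^{u+rv}\leq X$ and $\ee^{-v}\leq Y$, also $v=O(1)$. Lemma \ref{conv}, monotone convergence, \eqref{dom} and \eqref{comp} now give the bounds. Moreover, $Q\geq1+\ee^{-mv}$ stays away from $1$, so $u_*<0$.

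(2) Suppose $B=0$. In the series for $r^+$, the coefficient of each negative power of $\zeta$ is a positive power of $B$ times the corresponding coefficient for $r^-$. So all four are polynomials in $\zeta$. By \eqref{exch}, $|\tY|=1$ at the zeros of $X$, and $|X|=1$ at the zeros of $\tY$. Their leading terms are $\ee^u\zeta^b$ and $\zeta^a$. Computing their resultant in both ways gives $|\ee^{au}|=1$, contrary to $u_*<0$.

(3) Suppose $v_X(u_*)<v_Y(u_*)$. In this part the constants may depend on the cut. For real $u$ near $u_*$, both $Y_v(u,v_X)$ and $X_v(u,v_Y)$ stay away from zero. Put $A_k=\partial_u^k(X+Y)(u,0)/k!$. Differentiate $[X,Y]=-XY$ exactly $k$ times in $u$ and evaluate at $v_X(u)$ and at $v_Y(u)$. In each case only one derivative of order $k+1$ in $u$ survives. By \eqref{comp},
\[A_{k+1}\leq C\sum_{i=1}^kA_iA_{k+1-i}+C\sum_{i=0}^kA_iA_{k-i},\qquad A_0\leq C,\]
with $C$ independent of $k$ and $u$. So $\sum A_kh^k$ is majorized by the analytic solution of $A=C+C(A-C)^2+ChA^2$ with $A(0)=C$. Thus $\sum A_kh^k=(X+Y)(u+h,0)$ is finite for some $h>0$ independent of $u$. This contradicts the definition of $u_*$.

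(4) We have $y=\ln(1+\ee^{mx})-\ln\tY$. Letting $u_0\to u_*$ in Lemma \ref{outer}(1), we get $d^2y/dx^2\gg1$ for $v_*<v\leq v_*+1$. By symmetry, $d^2x/dy^2\gg1$ for $v_*-1\leq v<v_*$. The two known terms of $X$ and of $Y$ give $x'',y''\gg1$ on these intervals. Hence $w=x'y''-x''y'$ satisfies $w(v_*+h)\geq c|h|^3$ for $|h|\leq1$, with a uniform $c>0$. Taylor expansion yields
\[2c|h|^3\leq w(v_*+h)+w(v_*-h)=\kappa h^2+O(h^4).\]
A small fixed $h$ shows that $\kappa$ is bounded below by a positive constant. The upper bound follows from (1).
\end{proof}

Thus the curve has an ordinary cusp at $(u_*,v_*)$. Values at this point are marked by a star, as in $X_*$ or $z_*$. The number $\kappa$ is the same for $r^+$ and $r^-$. We denote it by $\kappa(r)$ and define
\[f(r)=-m\,u_*(r).\]

\subsection{Behaviour near the cusp}
Write $s=u-u_*$, and let $E_0(u)$ be the maximum of $|X_u|+|Y_u|$ on the disc $|v-v_*|\leq1$.

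\begin{pro}\label{local}
\begin{enumerate}
\item For $N\geq1$, the terms of $Z$ with $p_1>N$ contribute $O(N^{-1/2})$ to $Z_*$. Consequently, for bounded $\re s\leq0$ and bounded $\re v$, the function $Z$ is uniformly H\"older continuous of exponent $1/2$ in $u$, and $Z_u\ll|\re s|^{-1/2}$.
\item For every small $\varrho>0$ there is an $\varepsilon>0$, independent of the cut, with the following property. If $|s|\leq2\varepsilon$ and $\re s<0$, then $X_v$ has exactly one zero $v_X$ in $|v-v_*|\leq2\varrho$, and $|v_X-v_*|<\varrho/2$. The residue $W(s)$ of $X_u/X_v$ at $v_X$ satisfies
\[W\ll|s|^{-1/2},\qquad W'=\frac{(-s)^{-3/2}}{2\sqrt\kappa}+O\big(|s|^{-1}+|s|^{-1/2}E_0\big).\]
\end{enumerate}
\end{pro}
\begin{proof}
Let $\Delta(u)$ be the maximum of $|X(u,v)-X(u_*,v)|+|Y(u,v)-Y(u_*,v)|$ on $|v-v_*|\leq1$. Fix a small $\varrho$ and suppose that $\Delta$ is less than a small constant $\Delta_0$. By Rouch\'e's theorem, $X_v$ and $Y_v$ have unique zeros $v_X,v_Y=v_*+O(\Delta)$ in $|v-v_*|\leq2\varrho$. Both functions are bounded away from zero on $|v-v_*|=\varrho$. Put $\delta=v_Y-v_X$. By \eqref{jac},
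\begin{equation}\label{H}
H:=W\delta=\frac{(XY/X_{vv})(u,v_X)}{\int_0^1Y_{vv}(u,v_X+t\delta)\,dt}=H_*+O(\Delta),\qquad H_*=\frac1{(x''y'')(v_*)}.
\end{equation}
Write
\[\frac{X_u}{X_v}=\frac W{v-v_X}+g(v),\qquad\frac{Y_u}{Y_v}=\frac{\tilde W}{v-v_Y}+\tilde g(v).\]
On $|v-v_*|=\varrho$ both quotients are $O(E_0)$, and by \eqref{jac} their difference is $O(1)$. Cauchy's formula gives $\tilde W-W\ll1$, as well as $\tilde g-g\ll1$ and $g_v\ll E_0$ for $|v-v_*|\leq\varrho/2$. Differentiating the relation $X_v(u,v_X)=0$, we find
\[\frac{dv_X}{du}=-\frac{X_{uv}}{X_{vv}}=-\frac W2\frac{X_{vvv}}{X_{vv}}-g(v_X),\]
and likewise for $v_Y$. At the cusp, $Y_{vvv}/Y_{vv}-X_{vvv}/X_{vv}=\kappa H_*$. Subtracting the two formulas and multiplying by $2\delta$ gives
\begin{equation}\label{ode}\frac{d(\delta^2)}{du}=-\kappa H_*^2+O\big(\Delta+|\delta|^2E_0\big).\end{equation}

First let $u$ be real. Evaluating \eqref{jac} at $v_X$ and $v_Y$ and using \eqref{comp}, we get $E_0\asymp1/\delta$. So the error in \eqref{ode} is $O(\Delta)$. On the maximal interval ending at $u_*$ on which $\Delta<\Delta_0$, we obtain
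\[\delta^2\asymp|s|,\qquad\Delta\ll\int_u^{u_*}E_0\ll|s|^{1/2}.\]
Hence the length of this interval is bounded below uniformly. Taking $s=-1/N$ gives the tail bound in (1) for $X$ and $Y$, and \eqref{dom} gives it for $\tX$ and $\tY$. The other assertions of (1) follow by partial summation.

For complex $s$ we now know that $\Delta,\delta\ll|s|^{1/2}$ and $E_0\ll|\re s|^{-1/2}$. Integrate \eqref{ode} along the polygon with vertices $0$, $-|s|$, $-|s|+i\im s$, $s$. The result is $\delta^2=-\kappa H_*^2s+O(|s|^{3/2})$. Since $\delta>0$ for real $s$,
\[\delta=H_*\sqrt{-\kappa s}\,\big(1+O(|s|^{1/2})\big).\]
The derivatives of $v_X$ and $v_Y$ are $O(E_0)$, so \eqref{H} gives $H'\ll E_0$. Now (2) follows from $W=H/\delta$ and $W'=H'/\delta-H(\delta^2)'/(2\delta^3)$.
\end{proof}

\subsection{Dependence on the slope}
We write $\cc_k\to\cc$ if every rational number eventually lies on the same side of $\cc_k$ as of $\cc$. Then each coefficient of $Z_{\cc_k}$ is eventually equal to that of $Z_\cc$. Every sequence of cuts with slopes in $I$ has a convergent subsequence.

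\begin{pro}\label{slope}
The function $f$ extends to a locally Lipschitz function on $J$, and $\kappa$ extends to a continuous positive function. For every $r\in J$ the one-sided derivatives of $f$ exist and are given by $f'(r^\pm)=m\,v_*(r^\pm)$, where $v_*(\cc)$ is the minimum point of $X_\cc(-f(r)/m,\cdot)$.
\end{pro}
\begin{proof}
Let $\cc,\cc'$ be cuts of rational slopes $r<r'$. We use the coordinates and the cusp belonging to $\cc$. Let $P$ be a finite partial sum of $X_{\cc'}$ containing $z_1+z_1z_2^m$. Lemma \ref{pos} gives $[P^N]_{\theta\geq0}\preceq X_\cc^N$. By Cram\'er's large deviation theorem for finitely supported distributions,
\[\min_{v\geq v_*}P(u_*,v)=\lim_{N\to\infty}\big([P^N]_{\theta\geq0}(z_*)\big)^{1/N}\leq X_*.\]
The sets $\{v\geq v_*\mid P(u_*,v)\leq X_*\}$ are compact, uniformly bounded, and decrease as $P$ grows. So there is a $v=O(1)$ with
\begin{equation}\label{hl}X_{\cc'}\big(z_1=\ee^{u_*+rv},\,z_2=\ee^{-v}\big)\leq X_*.\end{equation}
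Convergence at this point means $u_*(r')\geq u_*(r)-(r'-r)v$. We can exchange the two cuts in this argument by using $\Psi$ and the terms with $\theta\leq0$. This produces a number $v'=O(1)$, and altogether
\begin{equation}\label{dq}mv'\leq\frac{f(r')-f(r)}{r'-r}\leq mv.\end{equation}
Thus $f$ is Lipschitz on $I\cap\mathbb Q$, and $f$ and $u_*$ extend to $I$.

Let cuts $\cc_k$ of rational slopes $r_k$ tend to an arbitrary cut $\cc$ of slope $r$. By Proposition \ref{local}(1), $Z_{\cc_k}(u_*(r_k),\cdot)$ tends to $Z_\cc(u_*(r),\cdot)$ locally uniformly. Hence $v_*(\cc_k)\to v_*(\cc)$, and $\kappa(r_k)$ tends to the value given by the formula in Proposition \ref{cusp}(4) for $\cc$. So $\kappa$ extends continuously.

Finally, let both cuts in \eqref{dq} tend to $r^+$, or both to $r^-$. By \eqref{hl} and Fatou's lemma, every limit point of $v$ minimizes $X_{r^\pm}(u_*(r),\cdot)$, so it equals $v_*(r^\pm)$. The same holds for $v'$. As $f$ is continuous, \eqref{dq} gives the one-sided derivatives.
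\end{proof}

\section{Singular points of the curves}
Cusps at complex points with $\re u=u_*$ would add oscillating terms to the asymptotics. In this section we exclude them, uniformly in the slope. Here and in Section \ref{coeff} we take $\cc=r^+$ with $r$ rational.

\subsection{The two ends}
\begin{lem}\label{far}
There is an $L>0$ such that for $-1\leq\re s\leq0$ we have $|X_v|\gg|z_1|$ if $\re v\geq L$, and $|X_v|\gg|z_1z_2^m|$ if $\re v\leq-L$.
\end{lem}
\begin{proof}
If the first bound fails, there are cuts $\cc_k\to\cc$ and points with $\re v_k\to\infty$ at which $X_v/z_1\to0$. Let $r$ and $\theta$ belong to $\cc$. Each term of $X/z_1$ is bounded in modulus by its value at the cusp. So the tails are uniformly small by Proposition \ref{local}(1). Each term of $X$ with $\theta(p)<r$ contributes zero in the limit. Along a subsequence, the remaining terms give the limit $r$, unless $r=b/a$ is rational and $\cc=r^-$. In that case they give $rB_{a,b}(t)^b$ for some $|t|\leq\ee^{mau_*(r)}$. Neither limit is zero, by Proposition \ref{cusp}(2).

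At the other end the possible limits of $X_v/(z_1z_2^m)$ are $r-m$ and $(r-m)B_{a,b}(t)^{ma-b}$, and the same argument applies.
\end{proof}

Consider the entire functions $w\mapsto X_v(u,v+w)$, for all cuts and all points with $-1\leq\re s\leq0$ and $|\re v|\leq L$. They form a locally bounded family. By the lemma, no limit of this family vanishes identically.

\subsection{Double points}
\begin{lem}\label{nodes}
Let $\re u<u_*$ and $\psi(u,\zeta)=\psi(u,\zeta')$ with $\zeta\neq\zeta'$. Then $|X|>X_*$ and $|Y|>Y_*$ at this point, and $v_*$ lies strictly between $\re v$ and $\re v'$.
\end{lem}
\begin{proof}
The cut is fixed in this proof. Let $D$ be the set of all such triples $(u,\zeta,\zeta')$, and call a triple good if it satisfies the conclusion.

\emph{Step 1. There is no sequence in $D$ with $z_2,z_2'\to0$ or with $z_1,z_1'\to0$.} As $z_2\to0$ we have $X\sim\ee^u\zeta^b$ and $\tY\sim\zeta^a$, uniformly in $u$. Since $a$ and $b$ are coprime, a sequence of the first kind would have $\zeta'/\zeta\to1$. This is impossible because $\partial_v\ln\tY\to1$. As $z_1\to0$ we have $Y\sim z_2B^a$ and $\tX\sim z_1^{-1}B^b$, again uniformly, and we argue in the same way.

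\emph{Step 2. Every irreducible component of $D$ projects onto the half-plane $\re u<u_*$.} Let $u$ stay in a compact subset. The curves are immersed, so $D$ does not accumulate at $\zeta=\zeta'$. If $\zeta$ tends to an end of $\mathbb C^*$, then $X\to\infty$, so $\zeta'$ also leaves every compact set. By Step 1 it tends to the other end. But by \eqref{ends} the limits of $\ln|Y|/\ln|X|$ at the two ends are $m-1/r$ and $1/(m-r)$, and these differ for $r\in J$. So the projection is proper, and its fibres are finite. Locally $D$ is defined by two equations in three variables, so its components have positive dimension. The claim follows from the proper mapping theorem.

\emph{Step 3. Triples with sufficiently negative $\re u$ are good.} Take a sequence with $|z_1||z_2|^r=\ee^{\re u}\to0$. By Step 1, after passing to a subsequence and possibly exchanging the points, we have $z_2\to0$ and $z_1'\to0$, while $z_1$ and $z_2'$ stay away from zero. Then $\tX,\tY\to\infty$, while $X\sim z_1$ and $Y\sim z_2'$ stay away from zero. By \eqref{exch}, $X,Y\to\infty$. Moreover $\re v\to\infty$ and $\re v'\to-\infty$. So these triples are eventually good.

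\emph{Step 4. The good triples form an open and closed subset of $D$.} Openness is clear. Consider a limit of good triples, say with $\re v\geq v_*\geq\re v'$, and put $u_0=\re u$. It has $|X|\geq X_*$ and $|Y|\geq Y_*$. By convexity, $X(u_0,\cdot)<X_*$ on the closed interval between $v_*$ and $v_X(u_0)$. Hence $\re v$ lies strictly above this interval, and $\re v'$ strictly below it.

Suppose $|X|=X_*$. By \eqref{jac}, $\partial\beta/\partial u_0=-X\tY/X_v<0$. Also $\beta(X_*,u_0)\to\tY_*$ as $u_0\to u_*$. So Lemma \ref{outer}(2) gives $|\tY|>\tY_*$, and
\[|Y|=\frac{|1+X^m|}{|\tY|}<\frac{1+X_*^m}{\tY_*}=Y_*,\]
a contradiction. By symmetry $|Y|=Y_*$ is also impossible. Thus the limit is good.

By Steps 2 and 3 every component of $D$ contains a good triple. By Step 4 all triples are good.
\end{proof}

\subsection{Uniqueness of the cusp}
The variables $z_1^m,z_2^m$ are periodic in $(u,v)$ under $i\Lambda$, where $\Lambda$ is the lattice spanned by $\frac{2\pi}m(1,0)$ and $\frac{2\pi}m(r,-1)$. These translations multiply each $Z$ by a root of unity. We show that the cusp is unique up to them.

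\begin{pro}\label{unique}
Let $U$ be a neighbourhood of $0\in\mathbb C^2$. If $-1\leq\re s<0$, $|\re v|\leq L$ and $(s,v-v_*)\notin U+i\Lambda$, then $\max_Z|Z_v(u,v)|\gg_U1$.
\end{pro}
\begin{proof}
Otherwise there are cuts $\cc_k$ and points $(u_k,v_k)$ of this kind at which all $Z_v$ tend to zero. Put $\psi_k(\sigma,w)=\psi_{\cc_k}(u_k+\sigma,v_k+w)$ for $\re\sigma\leq0$. By Proposition \ref{local}(1), a subsequence converges locally uniformly to a continuous map $\psi_\infty$ into $S$. For $\re\sigma<0$ this map is holomorphic and $\psi_\infty^*\omega=dw\wedge d\sigma$. The curve $\psi_\infty(0,\cdot)$ has a critical point at $w=0$, and it is not constant by Lemma \ref{far}. We first show that this forces double points nearby.

Choose local coordinates $P,Q$ on $S$ centred at $\psi_\infty(0,0)$, and regard them as functions of $(\sigma,w)$. After possibly exchanging them and changing the local parameter $w$, we have $P(0,w)=w^\mu$ and $Q(0,w)=O(w^\mu)$ with $\mu\geq2$. Since $\omega$ has no zeros, the Jacobian $j=P_wQ_\sigma-P_\sigma Q_w$ extends continuously and without zeros to $\sigma=0$.

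Fix a small $\eta>0$, and then a small real $\sigma<0$. For $|w|\leq\eta$ the equation $P(\sigma,\cdot)=P(\sigma,w)$ has $\mu$ solutions $w,w_1,\dots,w_{\mu-1}$ in the disc of radius $2\eta$. The product of divided differences
\[\Theta(w)=\prod_{l=1}^{\mu-1}\frac{Q(\sigma,w)-Q(\sigma,w_l)}{w-w_l}\]
is holomorphic. On $|w|=\eta$ the $w_l$ are close to the points $\alpha w$ with $\alpha^\mu=1\neq\alpha$. Let $\Gamma$ be the group of $\mu$-th roots of unity $\alpha$ with $Q(0,\alpha w)\equiv Q(0,w)$, and let $h$ be its order.

If $\alpha\notin\Gamma$, then $Q(0,w)-Q(0,\alpha w)$ vanishes to finite order at least $\mu+1$. So the corresponding factor has winding number at least $\mu$ on $|w|=\eta$. If $1\neq\alpha\in\Gamma$, we use that the $\sigma$-derivative of $Q$ at fixed $P$ is $j/P_w$. The numerator is therefore
\[\sigma\,\frac{j(0,w)-\alpha j(0,\alpha w)}{\mu w^{\mu-1}}+o(\sigma),\]
and the factor has winding number $-\mu$. As $\Theta$ is holomorphic, $h=\mu$ is impossible. Hence $h\leq\mu/2$, and the winding number of $\Theta$ is at least $\mu(\mu-h)-\mu(h-1)>0$.

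The product formed with $\psi_k$ in place of $\psi_\infty$ thus has a zero for large $k$. Since $\psi_k(\sigma,\cdot)$ is an immersion, this zero is a double point. Now let $\eta$ and $\sigma$ tend to zero. Lemma \ref{nodes} shows that along a subsequence
\[\re v_k-v_*\to0,\qquad|X(u_k,v_k)|\geq X_*-o(1),\qquad|Y(u_k,v_k)|\geq Y_*-o(1).\]
The moduli of the terms of $X(u_k,v_k)$ sum to at most $X_*+o(1)$. Hence $\re u_k-u_*\to0$, and the terms $z_1$ and $z_1z_2^m$ have asymptotically the same argument. So do the terms $z_2$ and $z_2z_1^m$ of $Y$. Thus $(u_k-u_*,v_k-v_*)$ approaches $i\Lambda$, a contradiction.
\end{proof}

\section{Asymptotics of the coefficients}\label{coeff}
We now express $\Omega(d,e)$ as an integral of residues and isolate the contribution of the cusp. The last step follows the usual pattern of singularity analysis \cite{FO}.

\begin{thm}\label{asym}
Uniformly for all positive integers $d,e$ with $r=e/d\in I$, we have
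\[\Omega(d,e)=\sqrt{\frac m{\pi\kappa(r)}}\;d^{-5/2}\,\ee^{df(r)}\left(1+O\Big(\frac{\ln2d}{\sqrt d}\Big)\right).\]
\end{thm}
\begin{proof}
We may assume that $d$ is large. Write $r=b/a$ in lowest terms, and put $n=md$ and $s=-1/n+i\tau$. The function $\lambda=X_u/X_v$ is periodic under $i\Lambda$. For fixed $u$ it is meromorphic on the cylinder $\mathcal C=\mathbb C/\frac{2\pi ia}m\mathbb Z$, with poles in $|\re v|<L$. The range $0\leq\tau<2\pi/(ma)$, $0\leq\im v<2\pi a/m$ is a fundamental domain for $\Lambda$. Its area does not depend on $r$.

\emph{Step 1. An integral formula.} By \eqref{ends}, the limits of $\lambda$ at the two ends of $\mathcal C$ are $1/r$ and $-1/(m-r)-a\,\partial_u\ln B$. So the sum $\Sigma(u)$ of its residues is a constant plus $\frac{a^2}m\partial_u\ln B$. Hence
\[\Sigma'(u)=ma\sum_{k\geq1}(ka)^3\,\Omega(ka,kb)\,\ee^{maku},\]
and therefore
\begin{equation}\label{int}d^3\,\Omega(d,e)\,\ee^{-df(r)}=\frac1{2\pi}\int_0^{2\pi/(ma)}\Sigma'(u_*+s)\,\ee^{-ns}\,d\tau.\end{equation}

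\emph{Step 2. Two kinds of poles.} Let $U=\{|\re s|,|\im s|<\varepsilon\}\times\{|w|<\varrho\}$, with $\varepsilon,\varrho$ as in Proposition \ref{local}. We take them so small that the translates of $U$ under $i\Lambda$ are disjoint. Call a zero of $X_v$ \emph{principal} if $(s,v-v_*)\in U+i\Lambda$. The principal zeros are the translates of $v_X$. Summing over them and integrating over $0\leq\tau<2\pi/(ma)$ amounts to following the single zero $v_X$ over $|\tau|<\varepsilon$.

By Proposition \ref{unique} there is a constant $\eta<\min(1,\varrho/2)$ such that on the $\eta$-disc around any other zero, some $Z\neq X$ satisfies $|Z_v|\gg1$. There is also a constant $\eta'>0$ such that every component $V$ of $\{|X_v|<\eta'\}$ containing a zero has diameter less than $\eta$. Otherwise a limit of the family considered after Lemma \ref{far} would vanish on a continuum. In particular, the component of a principal zero contains no other zero.

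On the remaining components we have
\[\lambda=\frac{Z_u}{Z_v}+h,\qquad h=\frac{[X,Z]}{X_vZ_v},\]
and the first summand is holomorphic. Let $\phi$ be a fixed smooth function of $|X_v|$ which is $1$ below $\eta'/3$ and $0$ above $2\eta'/3$. If $g$ is meromorphic on $V$ with poles only at zeros of $X_v$, Stokes' theorem gives
\begin{equation}\label{stokes}\sum_V\Res g=-\frac1\pi\int_Vg\,\frac{\partial\phi}{\partial\bar v}\,dA,\end{equation}
where $dA$ is the area element. Put
\[E(u,v)=\sum_Z\max_{|w-v|\leq1}|Z_u(u,w)|.\]
By \eqref{jac}, $[X,Z]$ is a monomial in the four series. So $h\ll1$ and $h_u\ll E$ on the support of the bounded function $\partial\phi/\partial\bar v$. We apply \eqref{stokes} to $h_u$ and find that the right-hand side of \eqref{int} equals
\begin{equation}\label{split}
\frac1{2\pi}\int_{-\varepsilon}^\varepsilon W'(s)\,\ee^{-ns}\,d\tau+O\Big(\int_0^{2\pi/(ma)}\!\!\int_{\mathcal C,\ |\re v|\leq L+1}E\,dA\,d\tau\Big).
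\end{equation}

\emph{Step 3. A mean square bound.} Fix $\tau$. We use \eqref{stokes} at the non-principal zeros, and the mean value property on $\eta$-discs at the principal ones. This gives a function $\rho$ on $\mathcal C$, supported in $|\re v|\leq L+1$, such that
\[\sum\Res(g\lambda)=\int g\rho\,dA\quad\text{for holomorphic }g,\qquad\int|\rho|^2dA\ll a+\sum_{\text{principal}}|W|^2.\]
On the circle $\re v=L+1$ the residue theorem now yields
\[\lambda=\frac1r+\sum_{l\geq1}\lambda_l\,\ee^{-lmv/a},\qquad\lambda_l=\frac ma\int\ee^{lmv/a}\rho\,dA.\]
Apply the Cauchy--Schwarz inequality in $\re v$ and Bessel's inequality in $\im v$. They show that the mean of $|\lambda|^2$ on this circle is $O(1+a^{-1}\int|\rho|^2dA)$. We average over $\tau$. The mean of $|\lambda|^2$ on the torus $\mathbb R^2/\Lambda$ at level $\re v=L+1$ is then
\[\ll1+\int_{-\varepsilon}^\varepsilon|W|^2d\tau\ll\ln n.\]
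At this level $|X_v|\gg1$, so $Z_u=\lambda Z_v+O(1)$ by \eqref{jac}. Hence $|Z_u|^2$ also has mean $O(\ln n)$. By Parseval's identity and the boundedness of $\theta$, the same holds at every bounded level of $\re v$.

As $|Z_u|^2$ is subharmonic, $E(u,v)^2$ is at most a constant times the integral of $\sum_Z|Z_u|^2$ over the disc of radius $2$ around $v$. So the error term in \eqref{split} is $O(\sqrt{\ln n})$. A box of bounded size covers the torus boundedly often, so we also get
\[\int_{-\varepsilon}^\varepsilon E_0^2\,d\tau\ll\ln n.\]

\emph{Step 4. The main term.} Insert Proposition \ref{local}(2) into \eqref{split}. We have $|\ee^{-ns}|=\ee$, and by Step 3 and the Cauchy--Schwarz inequality,
\[\int_{-\varepsilon}^\varepsilon\big(|s|^{-1}+|s|^{-1/2}E_0\big)\,d\tau\ll\ln n.\]
Extending the integral of the main term to $\mathbb R$ costs $O(1)$. Laplace inversion gives
\[\frac1{2\pi}\int_{\mathbb R}\frac{(-s)^{-3/2}}{2\sqrt\kappa}\,\ee^{-ns}\,d\tau=\frac{\sqrt n}{2\sqrt\kappa\,\Gamma(3/2)}=\sqrt{\frac n{\pi\kappa}}.\]
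Thus \eqref{int} equals $\sqrt{md/(\pi\kappa)}+O(\ln d)$, as claimed.
\end{proof}

\section{Applications}
We return to the moduli spaces and draw the consequences announced in the introduction. Put $C(r)=\sqrt{m/(\pi\kappa(r))}$, which is a continuous positive function on $J$.

\subsection{The Euler characteristic}
\begin{thm}\label{main}
Let $m\geq3$. For all coprime $(d,e)$ with $e/d\in J$ we have
\[\chi(M^m_{d,e})=C(e/d)\,d^{-5/2}\,\ee^{df(e/d)}\left(1+O\Big(\frac{\ln N}{N^{1/4}}\Big)\right),\]
where $N=\dim M^m_{d,e}$ and the implied constant depends only on $m$.
\end{thm}
\begin{proof}
Apply Theorem \ref{asym} to coprime vectors whose slopes converge in $J$, and to their images under \eqref{weyl}. Comparing exponential rates shows that the homogeneous function $df(e/d)$ is invariant under \eqref{weyl}. Comparing the remaining factors shows the same for $C(e/d)d^{-5/2}$. As $\chi$ and $N$ are invariant too, we may assume that $d+e$ is minimal in its orbit and that $d\leq e$. Then $1\leq e/d\leq m/2$ and $N\asymp d^2$. So Theorem \ref{asym} with $I=[2/m,m/2]$ gives the claim.
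\end{proof}

In particular, $f$ is the function conjectured in \cite{W} and constructed in \cite{O1}.

\subsection{The conjecture of C\'ordova and Shao}
The conjecture in \cite[Section 2.2]{CS} predicts that along a line of slope $r$ the logarithm of the index is $df(r)+E\ln d+o(\ln d)$. The constant $E$ is allowed to depend on the line. It turns out that $E=-5/2$ in all cases, and that the position of the line only affects the constant term.

\begin{cor}\label{lines}
Fix $r\in J\cap\mathbb Q$ and a rational number $h\neq0$. As $d\to\infty$ through coprime vectors with $e=rd+h$, we have
\[\chi(M^m_{d,e})\sim C(r)\,\ee^{hf'(r^\pm)}\,d^{-5/2}\,\ee^{df(r)},\]
where $\pm$ is the sign of $h$. The same formula holds for $\Omega(d,e)$ along all integral points of the line, also if $h=0$.
\end{cor}
\begin{proof}
Proposition \ref{slope} gives $df(r+h/d)=df(r)+hf'(r^\pm)+o(1)$. Now apply Theorem \ref{asym}.
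\end{proof}

\subsection{Regularity of the growth rate}
\begin{thm}\label{reg}
The function $f$ is locally Lipschitz on $J$ and differentiable at every irrational point. At a reduced fraction $r=b/a$ it has a corner, with
\[f'(r^+)-f'(r^-)=ma\ln B_{a,b}(\ee^{-af(r)})>0.\]
On compact subintervals of $J$ this jump is $\asymp a^{-3/2}$. There is no interval on which $f$ is convex or concave.
\end{thm}
\begin{proof}
The first sentence is contained in Proposition \ref{slope}. At a rational slope the substitution $\zeta\mapsto B\zeta$ gives $v_*(r^+)=v_*(r^-)+a\ln B$. This is the stated formula, and the jump is positive because $\chi(M^m_{a,b})>0$. By Theorem \ref{asym}, as $a\to\infty$ it equals
\[ma\sum_{k\geq1}k\,\Omega(ka,kb)\,\ee^{-kaf(r)}=(1+o(1))\,m\,C(r)\,a^{-3/2}\sum_{k\geq1}k^{-3/2}.\]
An interval contains at least a constant times $a$ reduced fractions with denominator $a$ if $a$ is a large prime. Hence the jumps in any interval have an infinite sum. For a convex or concave function they are locally summable.
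\end{proof}

\subsection{The case of slope one}
For $r=1$ the function $X$ is a combination of $\ee^v$ and $\ee^{(1-m)v}$. The condition $x'(v_*)=0$ fixes the ratio of the two terms. It follows that $x''=y''=m-1$ and $y'''=-x'''=(m-1)(m-2)$ at $v_*$. Thus
\[\kappa(1)=2(m-1)^2(m-2),\qquad C(1)=\frac1{m-1}\sqrt{\frac m{2\pi(m-2)}}.\]
Put $q=(m-1)^2/(m^2-2m)$. Weist's formula \cite[Section 6.2]{W} and Stirling's formula give
\[\chi(M^m_{d,d+1})=\frac m{(d+1)((m-1)d+m)}\binom{(m-1)^2d+m(m-1)}d\sim(m-1)\,q^{m(m-1)}\,C(1)\,\frac{\ee^{df(1)}}{d^{5/2}},\]
with $f(1)=2\ln(m-1)+m(m-2)\ln q$. Comparison with Corollary \ref{lines} yields
\[f'(1^+)=\ln(m-1)+m(m-1)\ln q.\]
Since $f(r)=rf(1/r)$, we have $f'(1^-)=f(1)-f'(1^+)$. So the jump at slope one is $m^2\ln q$.

\subsection{Open questions}
At a general slope, $f$ and $\kappa$ are described here by the cusp and not by a closed formula. We do not know whether the error term in Theorem \ref{main} is optimal. It is also open whether a similar formula holds for wild quivers with more than two vertices, since Section 4 depends on the curves lying in a surface.

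\end{document}
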